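\documentclass{amsart}
\usepackage{amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{setup}{Set up}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Duality pairs and cotilting modules over finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field. We construct a finite dimensional $k$-algebra of global dimension two with a cotilting module that is not of cofinite type, that is, not equivalent to the character module of any tilting module. This cannot happen over a commutative Noetherian ring, nor in injective dimension one over a Noetherian ring. Its cotilting class is half of a complete duality pair. More generally, we show that the definable torsion-free classes over any finitely presented algebra form an interval in the poset of cotilting classes over some finite dimensional algebra of global dimension two, and that this correspondence preserves and reflects cofinite type.
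\end{abstract}

\maketitle

\section{Introduction}

In this paper we settle the cofinite type problem for cotilting modules over Noetherian rings. We describe cotilting classes in terms of the complete duality pairs of Gillespie's paper~\cite{Gil}: once a class of modules is known to be half of a complete duality pair, the approximations needed for relative homological algebra exist automatically. A class can therefore be designed through its closure properties alone. This suits our purpose, as we are looking for a class that cannot be described by finitely generated test modules.

We begin with the problem. Modules are left modules unless stated otherwise, and $M^+ = \Hom_{\Z}(M,\mathbb{Q}/\Z)$ is the character module of $M$. For a class $\class{S}$ of right modules, $\class{S}^{\intercal}$ is the class of all $M$ with $\Tor_i(S,M)=0$ for all $S \in \class{S}$ and $i \geq 1$.

\begin{definition}\label{def-cotilting}
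Let $R$ be a ring and $C$ an $R$-module.
\begin{enumerate}
\item $C$ is \textbf{cotilting} if it has finite injective dimension, $\Ext^i_R(C^I,C)=0$ for all sets $I$ and all $i \geq 1$, and some injective cogenerator has a finite resolution by direct summands of products of copies of $C$.
\item The \textbf{cotilting class} of $C$ consists of all $M$ with $\Ext^i_R(M,C)=0$ for all $i \geq 1$. Cotilting modules with the same class are \textbf{equivalent}.
\item A cotilting module, or its class, is of \textbf{cofinite type} if the class is $\class{S}^{\intercal}$ for a set $\class{S}$ of right modules having resolutions of bounded length by finitely generated projectives.
\end{enumerate}
\end{definition}

Tilting modules are defined dually. Bazzoni and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{BS} proved that every tilting class is the $\Ext$-orthogonal of such a set $\class{S}$. By~\cite{AHT} it follows that a cotilting module is of cofinite type exactly when it is equivalent to the character module of a tilting module. The problem is whether all cotilting modules arise in this way.

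Bazzoni~\cite{Baz} found counterexamples over non-Noetherian valuation domains. Over Noetherian rings the known results are positive. Cotilting modules of injective dimension at most one over a left Noetherian ring are of cofinite type~\cite{BK,APST,AH}. Angeleri H\"ugel, Posp\'{\i}\v{s}il, \v{S}\v{t}ov\'{\i}\v{c}ek and Trlifaj~\cite{APST} removed the restriction on the dimension for commutative Noetherian rings, and Hrbek and Nakamura~\cite{HN} extended this to pure-injective cosilting complexes. More recently Hrbek and Sabatini~\cite{HS} proved the corresponding statement about t-structures for representations of finite quivers over commutative Artinian rings, which covers some non-hereditary finite dimensional algebras. To our knowledge the problem has remained open for noncommutative Noetherian rings, and even for finite dimensional algebras. We answer it negatively.

\begin{theorem}\label{thm-main}
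Let $k$ be any field and put $\kappa = \max(|k|,\aleph_0)$. There is a finite dimensional $k$-algebra $\Gamma$, of global dimension two and with six simple modules, for which the following hold.
\begin{enumerate}
\item $\Gamma$ has a cotilting module of injective dimension two which is not of cofinite type.
\item There are $2^{\kappa}$ pairwise inequivalent such modules whose cotilting classes are all $\Tor$-orthogonal to exactly the same finitely generated right modules.
\item Each of these classes $\class{L}$ belongs to a complete duality pair $(\class{L},\class{A})$ in which $\class{A}$ is definable and coresolving, but $({}^{\perp}\class{A},\class{A})$ is not a cotorsion pair.
\end{enumerate}
\end{theorem}

By the results quoted above, neither the injective dimension nor the global dimension can be lowered. The cardinal $2^{\kappa}$ is also best possible, since cotilting classes are definable and $\Gamma$ has at most $2^{\kappa}$ definable classes. Taking $k$ finite, we see that cofinite type fails even over finite rings.

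Theorem~\ref{thm-main} is deduced from a general result. Call a torsion-free class of modules \emph{of cofinite type} if it is the $\Hom$-orthogonal of a set of finitely presented modules.

\begin{theorem}\label{thm-transfer}
Let $A$ be a nonzero finitely presented $k$-algebra. There are a finite dimensional $k$-algebra $\Gamma$, of global dimension two and with six simple modules, and cotilting classes $\class{U}_0 \subseteq \class{U}$ over $\Gamma$, together with an isomorphism of posets
$$\left\{\begin{array}{c}\text{definable torsion-free}\\ \text{classes over } A\end{array}\right\} \xrightarrow{\ \class{F} \mapsto \class{L}(\class{F})\ } \left\{\begin{array}{c}\text{cotilting classes } \class{L} \text{ over } \Gamma \\ \text{with } \class{U}_0 \subseteq \class{L} \subseteq \class{U}\end{array}\right\}.$$
The class $\class{L}(\class{F})$ is of cofinite type if and only if $\class{F}$ is.
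\end{theorem}

The algebra $A$ need not be Noetherian, and this is how the counterexample arises. Two older ideas enter the construction. Encoding a finitely presented algebra by a quiver with some arrows inverted is due to Neeman, Ranicki and Schofield~\cite{NRS}. Using the modules killed by a suitable idempotent ideal is the idea behind the examples of Keller~\cite{Kel} and Bazzoni~\cite{Baz}; we make it finitely presented by means of the Baumslag--Solitar relation $tx=x^2t$.

For cotorsion pairs and tilting theory see~\cite{GT}, and for purity and definable classes see~\cite{Prest}.

\section{Complete duality pairs}\label{sec-duality}

Here we recall what is needed about duality pairs and explain how they produce cotilting modules. The orthogonal classes $\class{X}^{\perp}$ and ${}^{\perp}\class{X}$ are taken with respect to $\Ext^1$. A class is \emph{resolving} if it contains the projectives and is closed under extensions and kernels of epimorphisms; \emph{coresolving} is the dual notion. It is \emph{definable} if it is closed under products, direct limits and pure submodules.

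\begin{definition}\cite{HJ,Gil,GI}
Let $\class{L}$ and $\class{A}$ be classes of modules over a ring $R$, on opposite sides. Then $(\class{L},\class{A})$ is a \textbf{duality pair} if $\class{A}$ is closed under direct summands and finite direct sums, and $M \in \class{L}$ if and only if $M^+ \in \class{A}$. It is \textbf{symmetric} if $(\class{A},\class{L})$ is a duality pair too. It is \textbf{complete} if in addition $\class{L}$ contains $R$ and is closed under coproducts and extensions.
\end{definition}

\begin{theorem}\cite[Theorem~3.1]{HJ}\label{thm-HJ}
In a duality pair $(\class{L},\class{A})$ the class $\class{L}$ is closed under pure submodules and pure quotients. If the pair is complete, then $(\class{L},\class{L}^{\perp})$ is a perfect, and hence complete, cotorsion pair.
\end{theorem}

Call a class $\class{X}$ \textbf{bidual closed} if $M \in \class{X}$ is equivalent to $M^{++} \in \class{X}$, and put $\class{X}^d = \{\, N \mid N^+ \in \class{X} \,\}$. If $\class{X}$ is closed under direct summands and finite direct sums, then it is bidual closed precisely when $(\class{X},\class{X}^d)$ is a symmetric duality pair. A definable class $\class{X}$ is bidual closed, and $\class{X}^d$ is then definable~\cite[\S3.4.2]{Prest}.

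Conversely, a torsion-free class (one closed under submodules, extensions and products) which is bidual closed is definable. This follows from Theorem~\ref{thm-HJ}, because a direct limit is a pure quotient of a coproduct.

The next proposition restates known characterizations of cotilting classes in terms of duality pairs. The construction of $C$ is that of Angeleri H\"ugel and Coelho~\cite{AC}.

\begin{proposition}\label{prop-cotilting}
Let $\Gamma$ be a finite dimensional algebra of finite global dimension. A class $\class{L}$ of $\Gamma$-modules is a cotilting class if and only if it is closed under products and kernels of epimorphisms and $(\class{L},\class{L}^d)$ is a complete duality pair.
\end{proposition}

\begin{proof}
A cotilting class is clearly resolving, and it is definable by~\cite{Sto}. This gives one direction.

For the other, Theorem~\ref{thm-HJ} provides a complete cotorsion pair $(\class{L},\class{L}^{\perp})$. It is hereditary because $\class{L}$ is closed under kernels of epimorphisms. Let $n \geq 1$ bound the global dimension. Dimension shifting shows:
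\begin{itemize}
\item[$(*)$] If $0 \to M \to L_{n-1} \to \cdots \to L_0$ is exact with all $L_i \in \class{L}$, then $M \in \class{L}$.
\end{itemize}
Let $E_0$ be an injective cogenerator. For $0 \leq i<n$ choose exact sequences
$$0 \to E_{i+1} \to C_i \to E_i \to 0$$
with $C_i \in \class{L}$ and $E_{i+1} \in \class{L}^{\perp}$, and put $C_n=E_n$. By $(*)$ and closure of $\class{L}^{\perp}$ under extensions, $C = C_0 \oplus \cdots \oplus C_n$ lies in $\class{L} \cap \class{L}^{\perp}$. As $\class{L}$ is closed under products, $C$ is cotilting and its cotilting class contains $\class{L}$.

Now let $M$ be in the cotilting class of $C$. By descending induction on $i$ we get $\Ext^j(M,E_i)=0$ for all $j \geq 1$. So every map $M \to E_0$ lifts to $C_0$, and the canonical map $M \to C^{\Hom(M,C)}$ is injective. Every map $M \to C$ extends along it, so its cokernel is again in the cotilting class of $C$. Repeating this $n$ times and using $(*)$ gives $M \in \class{L}$.
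\end{proof}

\subsection{Cofinite hulls}
Let $\Gamma$ be as above and let $A$ be any ring.

\begin{definition}\label{def-hull}
For a class $\class{L}$ of $\Gamma$-modules, let $\class{S}(\class{L})$ consist of the finitely generated right modules $S$ with $\class{L} \subseteq \{S\}^{\intercal}$. The \textbf{cofinite hull} of $\class{L}$ is $\overline{\class{L}} = \class{S}(\class{L})^{\intercal}$.

For a torsion-free class $\class{F}$ of $A$-modules, let $\class{T}(\class{F})$ consist of the finitely presented modules $T$ with $\Hom_A(T,\class{F})=0$. The \textbf{cofinite hull} $\overline{\class{F}}$ is the class of all $Y$ with $\Hom_A(\class{T}(\class{F}),Y)=0$.
\end{definition}

A cotilting class over $\Gamma$, or a torsion-free class over $A$, is of cofinite type exactly when it equals its hull. We have $\class{S}(\overline{\class{L}})=\class{S}(\class{L})$ and $\class{T}(\overline{\class{F}})=\class{T}(\class{F})$, and $\overline{\class{F}}$ is a definable torsion-free class.

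\begin{proposition}\label{prop-dual}
Let $\class{L}$ be a cotilting class over $\Gamma$ and put $\class{A}=\class{L}^d$. Then $\class{A}$ is definable and coresolving. If $({}^{\perp}\class{A},\class{A})$ is a cotorsion pair, then $\class{L}$ is of cofinite type.
\end{proposition}

\begin{proof}
The class $\class{L}$ is definable and resolving, and $(-)^+$ is exact and takes injective $\Gamma$-modules to projective ones. This proves the first claim. If $({}^{\perp}\class{A},\class{A})$ is a cotorsion pair, then it is hereditary, its left class has bounded projective dimension, and its right class is closed under coproducts. Such a cotorsion pair is tilting~\cite{ST}. So by~\cite{BS} there is a set $\class{S}$ of finitely generated right modules such that $N \in \class{A}$ if and only if $\Ext^i(\class{S},N)=0$ for all $i \geq 1$. Since $\Ext^i(S,M^+) \cong \Tor_i(S,M)^+$, we obtain $\class{L}=\class{S}^{\intercal}$.
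\end{proof}

\section{Duality pairs from a finitely presented algebra}\label{sec-transfer}

In this section we construct the algebra $\Gamma$ and the isomorphism of posets in Theorem~\ref{thm-transfer}.

\begin{setup}
In this section and the next, $A$ is a nonzero finitely presented $k$-algebra. We fix a finite dimensional subspace $V \subseteq A$ containing $1$, and let $K$ be the kernel of the multiplication $V \otimes_k V \to A$. We require that $A$ be the quotient of the tensor algebra on $V$ by $K$ and by the relation identifying $1 \in V$ with the identity.
\end{setup}

Such a subspace exists. If $A$ has a finite presentation with relations of degree at most $\ell$, where $\ell \geq 1$, take the span of the words of length at most $\ell$. The elements $w \otimes g - wg \otimes 1$ of $K$, for $g$ a letter and $w$ a word of length less than $\ell$, express each of these words as the product of its letters. So the quotient of the tensor algebra is generated by the letters, and they satisfy the defining relations of $A$.

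Choose a basis of $V$ containing $1$. Let $H$ be the path algebra of the quiver with vertices $0,1,2$ and with arrows $\alpha_v \colon 0 \to 1$ and $\beta_v \colon 1 \to 2$ for each basis element $v$. We extend the notation $\alpha_v,\beta_v$ linearly to all $v \in V$, and abbreviate $\alpha=\alpha_1$ and $\beta=\beta_1$. Let $\Lambda$ be the quotient of $H$ by the relations
$$\sum_j \beta_{v_j}\alpha_{w_j}=0 \quad\text{for}\quad \sum_j v_j \otimes w_j \in K.$$
We write $X_0,X_1,X_2$ for the vector spaces of an $H$-module $X$. An $A$-module $Y$ gives a $\Lambda$-module $\Delta Y$, which has $Y$ at each vertex and on which $\alpha_v$ and $\beta_v$ act as $v$.

\begin{lemma}\label{lem-Delta}
The functor $\Delta$ is an exact equivalence from $A$-modules to the $\Lambda$-modules on which $\alpha$ and $\beta$ act bijectively.
\end{lemma}

\begin{proof}
Given such a module $X$, use $\alpha$ and $\beta$ to identify $X_0$, $X_1$ and $X_2$. Since $v \otimes 1 - 1 \otimes v \in K$, we then have $\beta_v=\alpha_v$. The remaining relations say that $v \mapsto \alpha_v$ is an action of $A$. A morphism between such modules has three equal components, and these are $A$-linear.
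\end{proof}

Now define
$$\Gamma = \begin{pmatrix} \Lambda & 0 \\ \Lambda & H \end{pmatrix}.$$
This is a finite dimensional algebra with six simple modules. A $\Gamma$-module is a triple $M=(X,X',f)$, where $X$ is a $\Lambda$-module, $X'$ is an $H$-module and $f \colon X \to X'$ is $H$-linear. The regular module is $(\Lambda,\Lambda,1) \oplus (0,H,0)$; note that its map $f$ is injective.

\begin{lemma}\label{lem-gldim}
The global dimension of $\Gamma$ is at most two.
\end{lemma}

\begin{proof}
The algebra $H$ is hereditary, and $\Lambda$ has global dimension at most two because its quiver has no path of length three. The functors $X \mapsto (X,X,1)$ on $\Lambda$-modules and $X' \mapsto (0,X',0)$ on $H$-modules are exact and preserve projectives. So their values have projective dimension at most two and at most one, respectively. Now use the exact sequence
$$0 \to (0,X,0) \to (X,X,1) \oplus (0,X',0) \to (X,X',f) \to 0. \qedhere$$
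\end{proof}

We will use three exact functors from $A$-modules to $\Gamma$-modules:
$$GY=(\Delta Y,0,0), \qquad G'Y=(0,\Delta Y,0), \qquad G''Y=(\Delta Y,\Delta Y,1).$$
Each is given by tensoring with a $\Gamma$-$A$-bimodule that is finitely generated and free over $A$. They fit into a natural exact sequence
\begin{equation}\label{eq-G}
0 \to G'Y \to G''Y \to GY \to 0.
\end{equation}

Let $\gamma \colon i \to i+1$ be either $\alpha$ or $\beta$. For $M=(X,X',f)$, let $C_{\gamma}(M)$ be the complex
$$0 \to X_i \xrightarrow{\ x \mapsto (fx,\,\gamma x)\ } X'_i \oplus X_{i+1} \xrightarrow{\ (x',y) \mapsto \gamma x'-fy\ } X'_{i+1} \to 0,$$
placed in homological degrees $2,1,0$.

\begin{definition}
Let $\class{U}$ be the class of all $M$ for which $C_{\alpha}(M)$ and $C_{\beta}(M)$ are exact in degrees $1$ and $2$. Let $\class{U}_0$ consist of those $M \in \class{U}$ whose map $f$ is injective.
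\end{definition}

\begin{lemma}\label{lem-U}
There are finitely generated right $\Gamma$-modules $S_{\alpha},S_{\beta}$ such that $\class{U}=\{S_{\alpha},S_{\beta}\}^{\intercal}$. In particular $\class{U}$ is resolving, bidual closed, and closed under products, coproducts and direct summands.
\end{lemma}

\begin{proof}
We have $C_{\gamma}(M)=C_{\gamma}(\Gamma) \otimes_{\Gamma} M$, and $C_{\gamma}(\Gamma)$ is a complex of finitely generated projective right modules. It is exact in positive degrees. Indeed $C_{\gamma}(\Lambda,\Lambda,1)$ is exact, and the only differential of $C_{\gamma}(0,H,0)$ is multiplication by the arrow $\gamma$ on the paths ending at $i$, which is injective. So $C_{\gamma}(\Gamma)$ is a projective resolution of a module $S_{\gamma}$, and the homology of $C_{\gamma}(M)$ is $\Tor_*(S_{\gamma},M)$. The closure properties follow, since $\Tor_j(S_{\gamma},-)$ commutes with products, coproducts and $(-)^{++}$.
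\end{proof}

\begin{lemma}\label{lem-Z}
There is a functor $Z$ from $\class{U}$ to $A$-modules with $\Delta ZM \cong \ker f$ naturally in $M=(X,X',f)$. It has the following properties.
\begin{enumerate}
\item $Z$ commutes with products, coproducts and $(-)^{++}$, and takes short exact sequences in $\class{U}$ to left exact sequences.
\item For every $A$-module $Y$ we have $G'Y,G''Y \in \class{U}_0$ and $GY \in \class{U}$, with $ZGY \cong Y$.
\item Each $M \in \class{U}$ lies in an exact sequence $0 \to GZM \to M \to M^{\circ} \to 0$ with $M^{\circ} \in \class{U}_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M \in \class{U}$. Exactness of $C_{\gamma}(M)$ in degree $2$ says that $\gamma$ is injective on $\ker f$. If $y \in X_{i+1}$ and $fy=0$, then $(0,y)$ is a cycle of degree $1$. It is therefore equal to $(fx,\gamma x)$ for some $x$, so $\gamma$ is surjective on $\ker f$ too. Lemma~\ref{lem-Delta} now defines $Z$, and (1) holds because kernels have these properties.

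The complexes $C_{\gamma}(GY)$, $C_{\gamma}(G'Y)$ and $C_{\gamma}(G''Y)$ are all exact, which gives (2). For (3), let $M^{\circ}$ be the quotient of $M$ by its submodule $(\ker f,0,0) \cong GZM$. The structure map of $M^{\circ}$ is injective. Since $C_{\gamma}$ is an exact functor and $C_{\gamma}(GZM)$ is an exact complex, $C_{\gamma}(M^{\circ})$ has the same homology as $C_{\gamma}(M)$.
\end{proof}

\begin{definition}
For a definable torsion-free class $\class{F}$ of $A$-modules, put
$$\class{L}(\class{F}) = \{\, M \in \class{U} \mid ZM \in \class{F} \,\}.$$
\end{definition}

The zero class gives $\class{U}_0$, and the class of all $A$-modules gives $\class{U}$.

\begin{theorem}\label{thm-interval}
Each $\class{L}(\class{F})$ is a cotilting class. The assignment $\class{F} \mapsto \class{L}(\class{F})$ is an isomorphism of posets from the definable torsion-free classes over $A$ to the cotilting classes between $\class{U}_0$ and $\class{U}$. Its inverse sends $\class{L}$ to $\{\, Y \mid GY \in \class{L} \,\}$.
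\end{theorem}

\begin{proof}
By Lemmas~\ref{lem-U} and~\ref{lem-Z}(1), the class $\class{L}(\class{F})$ is bidual closed and closed under products, coproducts and direct summands. It contains $\Gamma$ because $Z\Gamma=0$.

Let $0 \to M' \to M \to M'' \to 0$ be exact, with $M''$ and one other term in $\class{L}(\class{F})$. Then all three terms are in $\class{U}$, and $0 \to ZM' \to ZM \to ZM''$ is exact. If $M \in \class{L}(\class{F})$, then $ZM'$ is a submodule of a module in $\class{F}$. If $M' \in \class{L}(\class{F})$, then $ZM$ is an extension of a submodule of $ZM''$ by $ZM'$. In either case all three terms are in $\class{L}(\class{F})$. So $(\class{L}(\class{F}),\class{L}(\class{F})^d)$ is a complete duality pair, and Proposition~\ref{prop-cotilting} shows that $\class{L}(\class{F})$ is a cotilting class. By Lemma~\ref{lem-Z}(2), $GY \in \class{L}(\class{F})$ if and only if $Y \in \class{F}$.

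Conversely, let $\class{L}$ be a cotilting class between $\class{U}_0$ and $\class{U}$, and put $\class{F}=\{\, Y \mid GY \in \class{L} \,\}$. Since $G$ is exact and commutes with products and $(-)^{++}$, the class $\class{F}$ is bidual closed and closed under extensions and products. Let $Y'$ be a submodule of $Y \in \class{F}$, and let $\pi \colon Y \to Y''=Y/Y'$ be the projection. The module $M=(\Delta Y,\Delta Y'',\Delta\pi)$ lies in exact sequences
$$0 \to G'Y'' \to M \to GY \to 0, \qquad 0 \to GY' \to M \to G''Y'' \to 0.$$
As $G'Y''$ and $G''Y''$ are in $\class{U}_0 \subseteq \class{L}$, the first gives $M \in \class{L}$ and the second then gives $GY' \in \class{L}$. Thus $\class{F}$ is a definable torsion-free class.

Finally, $\class{L}$ is resolving and contains $\class{U}_0$. So by Lemma~\ref{lem-Z}(3), a module $M \in \class{U}$ is in $\class{L}$ if and only if $GZM$ is. Hence $\class{L}=\class{L}(\class{F})$. Both assignments clearly preserve inclusions.
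\end{proof}

\begin{corollary}\label{cor-dim}
If $\class{F} \neq 0$, then every cotilting module with class $\class{L}(\class{F})$ has injective dimension exactly two. In particular $\Gamma$ has global dimension two.
\end{corollary}

\begin{proof}
Take $0 \neq Y \in \class{F}$. The copy of $Y$ at the vertex $2$ is a submodule $M$ of $GY$, and $C_{\beta}(M)$ has homology $Y$ in degree $1$. So $\class{L}(\class{F})$ is not closed under submodules, which rules out injective dimension at most one. Now apply Lemma~\ref{lem-gldim}.
\end{proof}

\section{Comparison of cofinite hulls}\label{sec-hulls}

We keep the set up of Section~\ref{sec-transfer}. The following two lemmas convert finitely presented test modules over $A$ into finitely generated test modules over $\Gamma$, and back.

\begin{lemma}\label{lem-T-to-S}
For every finitely presented $A$-module $T$ there is a finitely generated right $\Gamma$-module $S_T$, of projective dimension at most one, such that
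$$\Tor_1^{\Gamma}(S_T,M) \cong \Hom_A(T,ZM) \quad\text{for all } M \in \class{U}.$$
\end{lemma}

\begin{proof}
We first apply the usual linearization trick. Suppose a term $vwy$ occurs in a relation of $T$, where $y$ is a generator, $v \in V$, and $w$ is a nonempty product of elements of $V$. Replace it by $vy'$, where $y'$ is a new generator subject to $y'-wy=0$. After finitely many steps we reach a presentation with all coefficients in $V$. So there is an $r \times m$ matrix $\theta$ over $V$ with
$$\Hom_A(T,Y) \cong \ker(\theta \colon Y^m \to Y^r)$$
for all $Y$. Let $\alpha_{\theta}$ be the matrix with entries $\alpha_{\theta_{ij}}$. For $M=(X,X',f)$ consider the map
$$X_0^m \to (X'_0)^m \oplus X_1^r, \qquad x \mapsto (fx,\alpha_{\theta}x).$$
It has the form $d \otimes_{\Gamma} M$ for a map $d$ between finitely generated projective right modules. The map $d$ is injective, because $f$ is injective when $M=\Gamma$. Let $S_T$ be the cokernel of $d$. Then $\Tor_1(S_T,M)$ is the kernel of $\alpha_{\theta}$ on $(\ker f)_0^m$. For $M \in \class{U}$ this is the kernel of $\theta$ on $(ZM)^m$.
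\end{proof}

\begin{lemma}\label{lem-S-to-T}
For every $S \in \class{S}(\class{U}_0)$ there is a finitely presented $A$-module $T$ such that, for all $A$-modules $Y$,
$$\Tor_1^{\Gamma}(S,GY) \cong \Hom_A(T,Y) \quad\text{and}\quad \Tor_i^{\Gamma}(S,GY)=0 \ \text{ for } i \geq 2.$$
\end{lemma}

\begin{proof}
Since $G'Y$ and $G''Y$ are in $\class{U}_0$, the sequence~\eqref{eq-G} gives the vanishing for $i \geq 2$ and identifies $\Tor_1(S,GY)$ with the kernel of $S \otimes_{\Gamma} G'Y \to S \otimes_{\Gamma} G''Y$. This map is obtained by applying $-\otimes_A Y$ to the map of right $A$-modules
$$u \colon P'=S \otimes_{\Gamma} G'A \longrightarrow P''=S \otimes_{\Gamma} G''A.$$
Both $P'$ and $P''$ are finitely presented, since $S$ is finitely presented and $G'A$ and $G''A$ are finitely generated and free over $A$. They are also flat. Indeed $G'$ and $G''$ are exact and $\Tor_1(S,-)$ vanishes on all their values, so $S \otimes_{\Gamma} G'(-)$ and $S \otimes_{\Gamma} G''(-)$ are exact. Hence $P'$ and $P''$ are finitely generated projective. If $T$ is the cokernel of $\Hom_A(u,A)$, then $\Hom_A(T,Y) \cong \ker(u \otimes_A Y)$.
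\end{proof}

\begin{theorem}\label{thm-hull}
For every definable torsion-free class $\class{F}$ over $A$ we have $\overline{\class{L}(\class{F})}=\class{L}(\overline{\class{F}})$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem-U} and~\ref{lem-T-to-S}, the modules $S_{\alpha}$, $S_{\beta}$ and $S_T$, for $T \in \class{T}(\class{F})$, belong to $\class{S}(\class{L}(\class{F}))$, and their common $\Tor$-orthogonal is $\class{L}(\overline{\class{F}})$. So $\overline{\class{L}(\class{F})} \subseteq \class{L}(\overline{\class{F}})$.

Now let $M \in \class{L}(\overline{\class{F}})$ and $S \in \class{S}(\class{L}(\class{F}))$. As $\class{U}_0 \subseteq \class{L}(\class{F})$, Lemma~\ref{lem-S-to-T} applies to $S$ and yields a module $T$. For $Y \in \class{F}$ we have $\Hom_A(T,Y) \cong \Tor_1(S,GY)=0$, so $T \in \class{T}(\class{F})$. Since $ZM \in \overline{\class{F}}$, the same lemma gives $\Tor_i(S,GZM)=0$ for all $i \geq 1$. Also $\Tor_i(S,M^{\circ})=0$, because $M^{\circ} \in \class{U}_0$. By Lemma~\ref{lem-Z}(3) we conclude that $\Tor_i(S,M)=0$ for all $i \geq 1$.
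\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
Theorem~\ref{thm-interval} gives the isomorphism of posets, and Corollary~\ref{cor-dim} the global dimension. By Theorem~\ref{thm-hull} and the injectivity of $\class{F} \mapsto \class{L}(\class{F})$, the class $\class{L}(\class{F})$ equals its hull if and only if $\class{F}$ does.
\end{proof}

\section{Cotilting modules not of cofinite type}\label{sec-example}

It remains to find a finitely presented algebra with many definable torsion-free classes that are not of cofinite type.

\begin{setup}
Let $A$ be the $k$-algebra generated by an element $x$, an invertible element $t$ and a central element $s$, subject to the relation
$$tx=x^2t.$$
Let $\Gamma$ be the algebra attached to $A$ in Section~\ref{sec-transfer}. One may take $V$ to be the span of $1,s,x,x^2,t,t^{-1}$, since $A$ is presented by relations of degree at most two in these elements. Let $\Pi$ be the set of monic irreducible polynomials in $k[s]$; it has cardinality $\kappa=\max(|k|,\aleph_0)$.
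\end{setup}

For $p \in \Pi$ and an $A$-module $Y$, the elements killed by $p$ form a submodule $Y[p]$. Define
$$\class{N}=\{\, Y \mid xY=0 \,\}, \qquad \class{F}_p=\{\, Y \mid Y[p] \in \class{N} \,\}.$$

\begin{lemma}\label{lem-N}
The classes $\class{N}$ and $\class{F}_p$ are definable torsion-free classes, and $\class{N} \subseteq \class{F}_p$.
\end{lemma}

\begin{proof}
Clearly $\class{N}$ is bidual closed and closed under submodules and products. An extension of two modules in $\class{N}$ is killed by $x^2$, and therefore by $x=t^{-1}x^2t$. This proves the claim for $\class{N}$. The claim for $\class{F}_p$ follows, because $Y \mapsto Y[p]$ is left exact and commutes with products and $(-)^{++}$.
\end{proof}

Let $Y_p$ be the vector space over the field $k[s]/(p)$ with basis $e_{n,b}$, where $n \in \Z$ and $b \in \mathbb{Q}$. Let $s$ act as a scalar, and put
$$t\,e_{n,b}=e_{n+1,b}, \qquad x\,e_{n,b}=e_{n,\,b+2^{-n}}.$$
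Both $tx$ and $x^2t$ send $e_{n,b}$ to $e_{n+1,\,b+2^{-n}}$, so $Y_p$ is an $A$-module.

\begin{lemma}\label{lem-Y}
The module $Y_p$ lies in $\overline{\class{N}}$. For $q \in \Pi$, it lies in $\class{F}_q$ if and only if $q \neq p$.
\end{lemma}

\begin{proof}
Let $Y^{\geq b}$ and $Y^{>b}$ be spanned by the $e_{n,c}$ with $c \geq b$ and with $c>b$, respectively. These are submodules of $Y_p$, and $Y^{\geq b}/Y^{>b} \in \class{N}$. Suppose that $T$ is finitely presented and $g \colon T \to Y_p$ is nonzero. The images of a finite generating set of $T$ involve only finitely many basis vectors; let $b$ be the least second index among them. Then $g(T)$ is contained in $Y^{\geq b}$ but not in $Y^{>b}$. So $T$ has a nonzero map to a module in $\class{N}$, that is, $T \notin \class{T}(\class{N})$. This proves $Y_p \in \overline{\class{N}}$.

For the second claim, note that $Y_p[q]=0$ when $q \neq p$, while $Y_p[p]=Y_p$ is not killed by $x$.
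\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For each nonempty subset $\Sigma \subseteq \Pi$ put
$$\class{F}_{\Sigma}=\overline{\class{N}} \cap \bigcap_{p \in \Sigma} \class{F}_p.$$
By Lemma~\ref{lem-N} this is a definable torsion-free class lying between $\class{N}$ and $\overline{\class{N}}$, so its hull is $\overline{\class{N}}$. By Lemma~\ref{lem-Y} it contains $Y_p$ exactly when $p \notin \Sigma$. Hence the $2^{\kappa}$ classes $\class{F}_{\Sigma}$ are pairwise distinct, and none of them equals $\overline{\class{N}}$. They are nonzero, since $A/(x)=k[s,t,t^{-1}]$ lies in $\class{N}$.

By Theorem~\ref{thm-interval} and Corollary~\ref{cor-dim}, the $\class{L}(\class{F}_{\Sigma})$ are pairwise distinct cotilting classes over $\Gamma$, given by cotilting modules of injective dimension two. By Theorem~\ref{thm-hull} they all have the hull $\class{L}(\overline{\class{N}})$, and each is properly contained in it. So none is of cofinite type, and $\class{S}(\class{L}(\class{F}_{\Sigma}))=\class{S}(\class{L}(\overline{\class{N}}))$ does not depend on $\Sigma$. This proves (1) and (2). Part (3) follows from Propositions~\ref{prop-cotilting} and~\ref{prop-dual}.
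\end{proof}

\begin{remark}
The simplest of our counterexamples is $\class{L}(\class{N})$. It consists of the modules $(X,X',f) \in \class{U}$ such that the arrow $\alpha_x$ vanishes on $\ker f$. The module $GY_p$ is not in this class, although no finitely generated right $\Gamma$-module can detect this by means of $\Tor$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} L.~Angeleri H\"ugel and F.~U. Coelho, \emph{Infinitely generated tilting modules of finite projective dimension}, Forum Math. \textbf{13} (2001), 239--250.

\bibitem{AHT} L.~Angeleri H\"ugel, D.~Herbera and J.~Trlifaj, \emph{Tilting modules and Gorenstein rings}, Forum Math. \textbf{18} (2006), 211--229.

\bibitem{AH} L.~Angeleri H\"ugel and M.~Hrbek, \emph{Silting modules over commutative rings}, Int. Math. Res. Not. (2017), no.~13, 4131--4151.

\bibitem{APST} L.~Angeleri H\"ugel, D.~Posp\'{\i}\v{s}il, J.~\v{S}\v{t}ov\'{\i}\v{c}ek and J.~Trlifaj, \emph{Tilting, cotilting, and spectra of commutative Noetherian rings}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3487--3517.

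\bibitem{Baz} S.~Bazzoni, \emph{Cotilting and tilting modules over Pr\"ufer domains}, Forum Math. \textbf{19} (2007), 1005--1027.

\bibitem{BS} S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{All tilting modules are of finite type}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3771--3781.

\bibitem{BK} A.~B. Buan and H.~Krause, \emph{Cotilting modules over tame hereditary algebras}, Pacific J. Math. \textbf{211} (2003), 41--59.

\bibitem{Gil} J.~Gillespie, \emph{Duality pairs and stable module categories}, J. Pure Appl. Algebra \textbf{223} (2019), 3425--3435.

\bibitem{GI} J.~Gillespie and A.~Iacob, \emph{Duality pairs, generalized Gorenstein modules, and Ding injective envelopes}, arXiv:2105.01770.

\bibitem{GT} R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{HJ} H.~Holm and P.~J\o rgensen, \emph{Cotorsion pairs induced by duality pairs}, J. Commut. Algebra \textbf{1} (2009), 621--633.

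\bibitem{HN} M.~Hrbek and T.~Nakamura, \emph{Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings}, arXiv:1907.11030.

\bibitem{HS} M.~Hrbek and E.~Sabatini, \emph{Telescope conjecture for quiver representations over artinian rings}, arXiv:2509.14179.

\bibitem{Kel} B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994), 193--198.

\bibitem{NRS} A.~Neeman, A.~Ranicki and A.~Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 105--117.

\bibitem{Prest} M.~Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, 2009.

\bibitem{Sto} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{All $n$-cotilting modules are pure-injective}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1891--1897.

\bibitem{ST} J.~\v{S}\v{t}ov\'{\i}\v{c}ek and J.~Trlifaj, \emph{All tilting modules are of countable type}, Bull. Lond. Math. Soc. \textbf{39} (2007), 121--132.

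\end{thebibliography}

\end{document}
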